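\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newenvironment{claimproof}{\par\noindent\underline{Proof:} }{\hfill$\blacksquare$\par\medskip}

\title{Hadwiger's Conjecture Implies Local Hadwiger's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moore, Postle and Turner conjectured that a graph $G$ is $t$-colourable whenever its balls of radius $c_t\log v(G)$ have no $K_t$ minor, and proved this for $t\le5$. We prove their conjecture for every $t$ for which Hadwiger's Conjecture holds, and in particular for $t=6$. More generally, let $\mathcal F$ be any proper minor-closed class, with maximum chromatic number $\chi(\mathcal F)$. We show that a graph whose balls of radius $c_{\mathcal F}\log v(G)$ lie in $\mathcal F$ is $(\chi(\mathcal F)+1)$-colourable. We also give a deterministic LOCAL algorithm that colours the graphs in $\mathcal F$ with $\chi(\mathcal F)+1$ colours in $O(\log v(G))$ rounds. In general, neither the extra colour nor the logarithm can be avoided.
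\end{abstract}

\section{Introduction}

A graph has a \emph{$K_t$ minor} if it contains $t$ disjoint connected subgraphs that are pairwise adjacent. Let $\chi_t$ be the largest chromatic number of a graph with no $K_t$ minor. Hadwiger predicted its value in 1943.

\begin{conj}[Hadwiger's Conjecture \cite{Had}]
$\chi_t=t-1$.
\end{conj}

This holds for $t\le6$. The case $t=5$ is equivalent to the Four Colour Theorem, and the case $t=6$ is due to Robertson, Seymour and Thomas \cite{RST}. For large $t$ the picture changed in 2026. Norin and Steiner \cite{NS} proved that $\chi_t=O(t)$, OpenAI \cite{OAlist} extended this to list colouring (see also \cite{GX}), and Postle and Wood \cite{PW} obtained moderate explicit constants. On the other hand, OpenAI \cite{OAcounter} showed that the conjecture fails by a constant factor for some large $t$.

Moore, Postle and Turner \cite{MPT} asked what happens if the minor is only excluded locally. A \emph{ball of radius $r$} is the subgraph induced by the vertices within distance $r$ of some vertex. A graph is \emph{$r$-locally-$K_t$-minor-free} if none of these balls has a $K_t$ minor. We write $v(G)$ for the number of vertices of $G$.

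\begin{conj}[Local Hadwiger's Conjecture \cite{MPT}]\label{conj:local}
For every $t$ there is $c_t$ such that every $\lceil c_t\log v(G)\rceil$-locally-$K_t$-minor-free graph $G$ is $t$-colourable.
\end{conj}

They showed that $t-1$ colours are not enough, and proved the conjecture for $t\le5$, even for list colouring. For general $t$ they obtained the bound $13\max\{h(t),\lceil\frac{31}2(t-1)\rceil\}$, where $h(t)$ is the largest list chromatic number of a $K_t$-minor-free graph. By \cite{OAlist} this is $O(t)$.

The graphs of \cite{OAcounter} also refute Conjecture~\ref{conj:local} for some large $t$, but for a reason unrelated to locality. The question behind the conjecture is whether locality costs only one colour. We show that it does, for every $t$.

\begin{thm}\label{thm:hadwiger}
For every $t$ there is $c_t$ such that every $\lceil c_t\log v(G)\rceil$-locally-$K_t$-minor-free graph $G$ is $(\chi_t+1)$-colourable. Hence Local Hadwiger's Conjecture holds for every $t$ for which Hadwiger's Conjecture holds, and in particular for $t=6$.
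\end{thm}

Complete graphs play no special role. For a proper minor-closed class $\mathcal F$, let $\chi(\mathcal F)$ be the largest chromatic number of a member.

\begin{thm}\label{thm:local}
For every proper minor-closed class $\mathcal F$ there is $c$ such that every graph $G$ whose balls of radius $\lceil c\log v(G)\rceil$ lie in $\mathcal F$ is $(\chi(\mathcal F)+1)$-colourable.
\end{thm}

Conjecture~\ref{conj:local} was motivated by the LOCAL model of distributed computing. There the vertices have distinct $O(\log v(G))$-bit identifiers, exchange arbitrary messages with their neighbours in synchronous rounds, and each must output its own colour. Logarithmic-round algorithms were given by Postle \cite{Pos} for $5$-list-colouring on surfaces, and in \cite{MPT} for $K_t$-minor-free graphs with the numbers of colours stated above.

\begin{thm}\label{thm:alg}
For every proper minor-closed class $\mathcal F$ there is a deterministic LOCAL algorithm that colours every $G\in\mathcal F$ with $\chi(\mathcal F)+1$ colours in $O(\log v(G))$ rounds.
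\end{thm}

As in \cite{MPT}, these theorems follow from a linear isoperimetric inequality in the spirit of Postle and Thomas \cite{PT}. Fix $k\ge2$ for the rest of the paper. The colours are $1,\dots,k$, and $N(P)$ is the set of vertices outside $P$ with a neighbour in $P$.

\begin{definition}
A graph is \emph{tame} if all its minors are $(k-1)$-colourable. A non-empty set $P\subseteq V(G)$ is \emph{reducible} if every assignment of colours to $N(P)$ extends to $P$ so that no edge with an end in $P$ is monochromatic. A pair $(G,X)$ with $X\subseteq V(G)$ is \emph{irreducible} if $G$ is tame and has no reducible set disjoint from $X$.
\end{definition}

\begin{thm}\label{thm:main}
There is $c=c(k)$ such that $v(G)\le c|X|$ for every irreducible pair $(G,X)$.
\end{thm}

Our results concern ordinary colouring, since the proof permutes colours. We obtain no useful bound on $c$.

The only way we have to colour a dense part of a tame graph is to contract its surroundings so that the precoloured classes become a clique. In a long thin part of the graph, this is a game with pebbles, and the spare colour gives us one empty square. One square is not enough when the board has a cut vertex. We then use the spare colour to $2$-colour a long path, and treat its two sides separately. The remaining obstacle is a vortex attached to a deep planar region of large minimum degree. We turn this into a thin part by cutting along shortest paths for a metric that shrinks exponentially with depth.

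Several ingredients have precedents. Linked linear decompositions and their bridges are used in \cite{BKMM,KNTW}, and a token game on the paths of a linkage appears in \cite{FKMPW}. Recolouring with a spare colour is familiar from precolouring extension \cite{Alb,AM}. Albertson and Stromquist \cite{AS} combined the Four Colour Theorem with a fifth colour along a cycle. Exponential rescaling of a metric goes back to Floyd \cite{Flo}.

Section~\ref{sec:strips} introduces strips and the pebble game. Section~\ref{sec:planar} treats nearly planar graphs, and Section~\ref{sec:nostrips} finds reducible sets in all strips. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, Theorems~\ref{thm:hadwiger} and~\ref{thm:local} in Section~\ref{sec:local}, and Theorem~\ref{thm:alg} in Section~\ref{sec:alg}. Section~\ref{sec:lower} discusses lower bounds.

\section{Reducible sets, strips and pebbles}\label{sec:strips}

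Implied constants may depend on $k$ and on the numerical parameters of the statement at hand. Tame graphs have no $K_k$ minor. If $(G,\emptyset)$ is irreducible then $G$ is empty, so we may assume $|X|\ge1$. Irreducibility passes to a subgraph if we add to $X$ every vertex that loses an edge, and we use this without comment. Two sets are \emph{non-touching} if they are disjoint and no edge joins them.

\begin{lemma}\label{lem:contract}
Let $G$ be tame, let $\phi$ assign colours to $N(P)$, and let $b$ be a colour. Suppose $G-P$ contains disjoint, connected, pairwise adjacent sets, one for each colour $c\ne b$ used by $\phi$, such that the set for $c$ contains $\phi^{-1}(c)$. Then $\phi$ extends to $P$ without using $b$.
\end{lemma}

\begin{proof}
Contract the sets, colour the resulting minor with $k-1$ colours, and rename the colours.
\end{proof}

\begin{lemma}\label{lem:three}
Let $G$ be tame, and let $P\neq\emptyset$ and $A$ be disjoint sets of vertices. Call a connected set in $G-A-P$ \emph{full} if it is adjacent to every vertex of $N(P)\cap A$. Suppose there are $|A|^2$ disjoint full sets avoiding $N(P)$. Then $P$ is reducible if
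\begin{itemize}
\item[(a)] $|N(P)\setminus A|\le1$, or
\item[(b)] $|N(P)\setminus A|\le3$, and there are two further disjoint full sets that are adjacent to each other and each contain a vertex of $N(P)$.
\end{itemize}
\end{lemma}

\begin{proof}
At most one vertex of $N(P)\setminus A$ lies in none of the given sets. Let $b$ be its colour, or any colour if there is no such vertex. Join each pair of vertices of $N(P)\cap A$ through its own full set, group the resulting sets by colour, and apply Lemma~\ref{lem:contract}.
\end{proof}

\subsection{Chains and strips}

A \emph{separation} $(L,R)$ has $L\cup R=V(G)$ and no edge between $L\setminus R$ and $R\setminus L$. Its \emph{separator} is $L\cap R$. A \emph{chain} of order $p$ and length $N$ in $(G,X)$ is a sequence of distinct separations $(L_i,R_i)$, $0\le i\le N$, with separators of size at most $p$, such that the $L_i$ increase, the $R_i$ decrease, and $X\subseteq L_0\cup R_N$.

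A \emph{segment} is a graph $W$ with a set $A\ne V(W)$ of \emph{apices} and a \emph{linkage} of $q\ge0$ disjoint paths $Q(1),\dots,Q(q)$ in $W-A$. Each path has a left end and a different right end. We form $W^n$ from $n$ copies of $W$ by identifying their apex sets, and the right ends of each copy with the corresponding left ends of the next. The concatenated paths are also called $Q(v)$. The left (or right) ends in a copy form a \emph{cut}.

\begin{definition}
A segment $W$ is a \emph{strip} if, for every $n$, the graph $W^n$ is tame and has no reducible set avoiding $A$ and the two end cuts.
\end{definition}

Our aim is to show that strips do not exist. We also need a variant.

\begin{definition}
A \emph{bordered strip} has one more vertex $\omega$, shared by all copies, and a label $\lambda(x)\le3$ on each neighbour $x$ of $\omega$. We require that $W^n-\omega$ is tame and that $W^n$ has no reducible set avoiding $\omega$, $A$ and the end cuts. Here $\omega$ receives no colour; instead, any $\lambda(x)$ colours may be forbidden at $x$. Moreover, for some $w$:
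\begin{itemize}
\item[(B1)] $q\ge5w+30$;
\item[(B2)] if $J$ is a connected non-planar subgraph of $W^n-A$ containing $\omega$, then $W^n-A-J$ has at most $w$ disjoint paths between the end cuts;
\item[(B3)] some component of $W-A-\omega$ is non-planar.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:periodic}
If irreducible pairs contain arbitrarily long chains of order $p$, then there is a strip. If in each chain the separators consist of a common set and at most two further vertices, then there is a strip with $q\le2$.
\end{lemma}

\begin{proof}
For an interval of a chain, let $\kappa$ be the largest number of disjoint, possibly trivial, paths between its first and last separators. This number is at most $p$, and does not increase when the interval grows. So a long enough chain contains as many long consecutive intervals as we like, all with the same $\kappa$ as their union. Fix $\kappa$ disjoint paths across the union. By Menger's theorem each interval contains a separator of size $\kappa$, and it meets each path once. Pass to a subsequence in which each path meets all separators in the same vertex, or all in different vertices. Taking the vertices of the first kind as apices, the part between any two of these separators is a segment.

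Tameness is expressible in monadic second-order logic, by the Graph Minor Theorem \cite{RS20}. So is the absence of reducible sets. Hence concatenation of segments has a congruence $\equiv$ with finitely many classes that respects these properties \cite{CE}. By Ramsey's theorem we find consecutive segments with $W\equiv W'\equiv WW'$. Then $W^n\equiv W$ for all $n$, so $W$ is a strip.
\end{proof}

The proof also applies when $\omega$ and the labels are present. It preserves (B2), which is expressible in the same logic.

Given a strip, keep one component of $W-A$ and the apices adjacent to it. This is again a strip, so \emph{we always assume that $W-A$ is connected and adjacent to every apex}. Disjoint copies of $W-A$ then give a $K_{|A|+1}$ minor, so $|A|\le k-2$. Also $q\ge1$ by Lemma~\ref{lem:three}(a). In a bordered strip we keep a non-planar component of $W-A-\omega$. If it is not adjacent to $\omega$, we obtain an ordinary strip. Otherwise (B2) shows that we lose at most $w$ paths, so that $q\ge4w+30$.

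A \emph{bridge} is a component of what remains of $W$ after deleting $A$, the linkage and $\omega$, or an edge outside the linkage with both ends in the linkage or $\omega$. Let $H$ be the graph on $\{1,\dots,q\}$ in which $uv$ is an edge if some bridge attaches to both $Q(u)$ and $Q(v)$. It is connected. We say that $v$ \emph{sees} an apex if the apex has a neighbour in $Q(v)$ or inside a bridge attached to $Q(v)$.

\subsection{The pebble game}

A \emph{position} consists of pebbles on distinct vertices of $H$. The other vertices are \emph{holes}. A pebble may slide to an adjacent hole, and two pebbles \emph{meet} when they stand on adjacent vertices. A position is \emph{solvable on $U$} if there is a sequence of slides and removals during which every two pebbles meet and every pebble visits every vertex of $U$. It is \emph{solvable} if this holds for $U=V(H)$.

An \emph{isthmus} is a path whose vertices are cut vertices, whose edges are cut edges, and whose inner vertices have degree two. Let $\iota=\iota(H)$ be the largest number of vertices in an isthmus, or $0$ if $H$ has no cut vertex.

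\begin{lemma}\label{lem:pebble}
Let $H$ be a connected graph other than a cycle of length at least four. Every position with at least $\iota+1$ holes is solvable. If $\iota\ge1$, then its pebbles can be moved to any prescribed vertices.
\end{lemma}

\begin{proof}
For $\iota\ge1$ the second statement is the theorem of Kornhauser, Miller and Spirakis \cite{KMS}; see also \cite{FNS}. The graphs $K_1$, $K_2$ and $K_3$ are immediate. In a $2$-connected graph that is not a cycle, with one hole, the achievable permutations form a $2$-transitive group by Wilson's theorem \cite{Wil}.
\end{proof}

We work in the middle of a very long power of $W$, with the colours of $A$ fixed. A colour is \emph{free} if it does not appear on $A$. A \emph{stretch} is a long run of consecutive copies of $W$. A \emph{state} is an assignment of colours to a cut, viewed as a function on $V(H)$. It is \emph{proper} if no edge within the cut, or from the cut to $A$, is monochromatic. A state $\sigma$ \emph{leads to} $\tau$ if $\sigma$, placed on the left cut of some stretch, extends to a colouring of the rest of the stretch with $\tau$ on the right cut.

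Given $\sigma$ and a \emph{spare colour} $b$, put a pebble of colour $\sigma(v)$ on every $v$ with $\sigma(v)\ne b$. Between slides we may \emph{discard} a pebble if
\begin{itemize}
\item[(D1)] it meets a pebble of its own colour,
\item[(D2)] its vertex sees an apex of its own colour, or
\item[(D3)] its vertex sees an apex of colour $b$, which is then treated as having the pebble's colour.
\end{itemize}
Thus an apex of colour $b$ always yields a hole: slide the nearest pebble to a vertex that sees it. If $b$ is free, we may also \emph{omit} at the start the pebbles on a set of vertices that are at distance at least $4$ from each other and at least $3$ from every vertex of colour $b$.

\begin{lemma}\label{lem:extend}
If omissions, slides and discards produce a solvable position, then $\sigma$ extends to any stretch, using $b$ only next to the omitted vertices. Moreover, we may put pebbles on some vertices of the right cut and play a second game with them, to achieve the following.
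\begin{itemize}
\item Two vertices whose pebbles meet receive different colours. If they are non-adjacent, we may instead merge the pebbles and obtain equal colours.
\item A vertex whose pebble visits all of $H$ receives a free colour.
\end{itemize}
\end{lemma}

\begin{proof}
Carry out the moves in successive copies of $W$ to the left of the stretch, with an idle copy before each move. A pebble standing on $v$ occupies $Q(v)$. When it slides to $u$, it also occupies $Q(u)$ and a bridge between the two paths. When it meets a pebble or sees an apex, we spend another copy and give it the relevant bridge. The vertices occupied by a pebble form its \emph{trace}. The traces are disjoint and connected, and the trace of a discarded pebble is united with the trace or apex responsible. Further left, join each pair of apices through its own copy of $W-A$. Grouping by colour gives the sets required in Lemma~\ref{lem:contract}, if we ignore the omitted vertices. Carry out the second game to the right of the stretch, and contract its traces too before colouring.

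Finally, for each omitted vertex, recolour with $b$ its neighbours in the stretch that have its colour. The distance conditions ensure that this creates no conflict.
\end{proof}

A state is \emph{$b$-loose} if $b$ is free and the hypothesis of Lemma~\ref{lem:extend} holds with spare colour $b$. It is \emph{loose} if it is $b$-loose for some $b$.

\begin{lemma}\label{lem:join}
If $\sigma$ and $\tau$ are $b$-loose states on the end cuts of a sufficiently long stretch, then they extend to its interior.
\end{lemma}

\begin{proof}
Play the game for $\sigma$ on the left and the game for $\tau$ on the right, keeping the two sets of each free colour separate. Ignoring omitted vertices, we obtain a colouring $\psi$ of the interior that avoids $b$ and is compatible with $\sigma$. Also $\pi\circ\psi$ is compatible with $\tau$, for some permutation $\pi$ of the free colours that fixes $b$.

Choose permutations $\pi_0=\mathrm{id},\pi_1,\dots,\pi_r=\pi$, where each $\pi_{i+1}$ is $\pi_i\circ(b\ c)$ for a free colour $c$. Divide the stretch into long zones $0,\dots,r$, and colour zone $i$ by $\pi_i\circ\psi$. This is proper, since from one zone to the next a single colour class moves to the unused colour. Repair the omitted vertices as before.
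\end{proof}

\begin{cor}\label{cor:twoconn}
In a strip, $H$ has a cut vertex or is a cycle of length at least four. In particular, $q\ge3$.
\end{cor}

\begin{proof}
Otherwise one hole suffices. Fix a free colour $b$. Every state is $b$-loose, since either $b$ appears on the cut or we may omit one pebble. By Lemma~\ref{lem:join}, the interior of a long stretch is reducible.
\end{proof}

\section{Reducible sets in nearly planar graphs}\label{sec:planar}

\begin{lemma}\label{lem:pieces}
Let $(G,X)$ be irreducible, and let $A\subseteq X$ with $|A|\le a$.
\begin{itemize}
\item[(i)] Every family of non-touching connected sets in $G-X$, each with at most three neighbours outside $A$, has $O(|X|)$ members.
\item[(ii)] Every tree decomposition of $G-A$ of adhesion at most two, in which no bag contains another, has $O(|X|)$ nodes.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\le2$, statement (i) for sets with at most $j$ neighbours implies (ii) for adhesion $j$. Indeed, it bounds the number of leaves. Assign each vertex of $X\setminus A$ to a bag containing it. A path of nodes of degree two with nothing assigned gives a chain, and so has bounded length by Lemma~\ref{lem:periodic} and Corollary~\ref{cor:twoconn}.

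In (i) we may assume that all the sets have the same neighbours in $A$. Lemma~\ref{lem:three}(a) gives (i) for one neighbour, and hence (ii) for adhesion one. In general, delete $a^2$ of the sets and add their neighbours to $X$. In what remains of $G-A$, contract each other set to a \emph{terminal}. If a block has three terminals, then one of them has a fan to the other two, and the block stays connected without it. Its set is then reducible by Lemma~\ref{lem:three}(b). So each block has at most two terminals. The terminals are independent and have degree at most three. Hence splitting at all non-terminal cut vertices leaves at most two terminals in each part. There are $O(|X|)$ parts, which proves (i) and hence (ii).
\end{proof}

We quote three facts about planar graphs. A non-empty set $P$ is \emph{$5$-deletable} if $G[P]$ is colourable from all lists of sizes at least $5-|N(x)\setminus P|$, $x\in P$.

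\begin{thm}[\cite{PT}, in the form used in \cite{MPT}]\label{thm:PT}
There is $c_0$ such that if $G$ is planar and no $5$-deletable set avoids $X$, then $v(G)\le c_0|X|$.
\end{thm}

\begin{thm}[\cite{Tho,PT1}]\label{thm:lists}
A plane graph is colourable from lists of size $3$ on the outer face and size $5$ elsewhere. This remains true if one vertex or one edge of the outer face is properly precoloured, or if instead two vertices of the outer face have lists of size $2$.
\end{thm}

\begin{thm}[\cite{FW}]\label{thm:rooted}
Four vertices of a $3$-connected plane graph either lie on a common face or lie in distinct branch sets of a $K_4$ minor.
\end{thm}

\begin{lemma}\label{lem:apexplanar}
If $(G,X)$ is irreducible and $G-A$ is planar, where $|A|\le a$, then $v(G)=O(|X|)$.
\end{lemma}

\begin{proof}
Call a vertex \emph{small} if its degree in $G-A$ is at most $12c_0$. At most $v(G)/(2c_0)$ vertices of $G-A$ are not small. The \emph{type} of a small vertex is its neighbourhood in $A$. Delete $a^2$ small vertices of each type, or all of them if there are fewer, and add their neighbours and $A$ to $X$. Let $G'$ be the rest of $G-A$, drawn in the plane. If a type $A'$ still occurs, the deleted vertices can make $A'$ a clique. So $G'$ has no $K_4$ minor rooted at vertices of type $A'$ if $|A'|=k-4$, and no such $K_3$ minor if $|A'|\ge k-3$.

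Decompose $G'$ along separations of order at most two into torsos that are $3$-connected, are cycles, or have at most two vertices. The torsos are topological minors of $G'$, and there are $O(|X|)$ of them by Lemma~\ref{lem:pieces}. Consider a torso and a type $A'$ with $|A'|\ge k-4$. If the torso has at most three vertices of this type, add them to $X$. Otherwise $|A'|=k-4$, and by Theorem~\ref{thm:rooted} they all lie on one face of the torso, and hence on one face of $G'$. Put a new vertex in this face, join it to the whole boundary, and add it to $X$. Finally add the vertices that are not small to $X$.

Every vertex outside $X$ now has at most $k-5$ neighbours in $A$, or has $k-4$ and is adjacent to a new vertex. So a $5$-deletable set avoiding $X$ would be reducible in $G$. Theorem~\ref{thm:PT} gives $v(G)\le O(|X|)+v(G)/2$ for the original $X$.
\end{proof}

A \emph{$C$-pocket} is a connected set of at most $C$ vertices, each of degree at most $C$.

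\begin{lemma}\label{lem:pockets}
For every $\varepsilon>0$ there is $C$ such that every tame graph $G$ has a family of non-touching $C$-pockets covering all but $\varepsilon v(G)$ vertices, such that the sum of $|N(P)|$ over its non-reducible members $P$ is at most $\varepsilon v(G)$.
\end{lemma}

\begin{proof}
Postle \cite{Pos} (see also \cite{MPT}) proved that, in a proper minor-closed class, for every $\delta>0$ there are $C$ and a set $S$ of at most $\delta v(G)$ vertices such that the components of $G-S$ are $C$-pockets. If more than $k^2$ of them share a neighbourhood, then it has fewer than $k$ vertices, and they are all reducible by Lemma~\ref{lem:three}(a).

Choose one pocket for each non-empty neighbourhood. Greedily contract chosen pockets to create new edges within $S$. The resulting graph on $S$ has no $K_k$ minor, so it has $O(|S|)$ edges and $O(|S|)$ cliques. Each chosen pocket either created an edge or has a clique as its neighbourhood, so there are $O(|S|)$ of them. Contracting each to a vertex shows that their neighbourhoods have total size $O(|S|)$. Now take $\delta$ small.
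\end{proof}

A pocket is \emph{$a$-wild} if the graph formed by its incident edges cannot be made planar by deleting $a$ vertices.

\begin{lemma}\label{lem:wild}
For every $a$ there is $C$ such that, if $(G,X)$ is irreducible and no $a$-wild $C$-pocket avoids $X$, then $v(G)=O(|X|)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:apexplanar}, a pocket $P$ that avoids $X$ and is not $a$-wild has $|P|\le c'|N(P)|$, where $c'\ge1$ depends only on $a$ and $k$. Lemma~\ref{lem:pockets} with $\varepsilon=1/(4c')$ gives $v(G)\le v(G)/2+C|X|$.
\end{proof}

\section{Reducible sets in strips}\label{sec:nostrips}

\begin{thm}\label{thm:nostrips}
There is no strip and no bordered strip. Consequently, the chains of order $p$ in irreducible pairs have bounded length.
\end{thm}

Suppose not, and let $W$ be a strip or a bordered strip. We know that $q\ge3$. Let $H^+$ be defined like $H$, but with $\omega$, if present, counted as one more path. Replace $W$ by a power, and choose its linkage (joining each left end to the corresponding right end), so that $H^+$ has as many edges as possible. Call a bridge \emph{local} if it attaches to only one path and not to $\omega$. Subject to the first choice, choose the linkage in $W$ to maximise the number of vertices inside non-local bridges.

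\subsection{Ladders}

\begin{lemma}\label{lem:nopiece}
Let $P$ be a connected set in a power of $W$, avoiding $A$, $\omega$ and the end cuts. If $\omega\notin N(P)$ and $|N(P)\setminus A|\le3$, then $P$ lies inside a bridge attached to $\omega$.
\end{lemma}

\begin{proof}
Suppose not. Delete $A$ and $\omega$, and contract a copy of $W$ far to the left and a copy far to the right. Every vertex of the linkage between them has a fan to the two new vertices. If $P$ has no such fan, then by Menger's theorem it lies in a set that has one neighbour and is inside the same bridge. This set is reducible by Lemma~\ref{lem:three}(a). If $P$ has such a fan, its two arms can be joined outside $P$, because $P$ meets at most one path of the linkage. Then $P$ is reducible by Lemma~\ref{lem:three}(b).
\end{proof}

\begin{lemma}\label{lem:stable}
There is no local bridge. In particular, the paths $Q(v)$ are induced.
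\end{lemma}

\begin{proof}
Suppose an attachment of a non-local bridge lies strictly between two attachments of a local bridge. Rerouting the path through the local bridge keeps all edges of $H^+$ and enlarges the non-local bridges, a contradiction. So the attachments of a local bridge lie on a subpath of some $Q(v)$ in $W$ whose interior has no attachments of non-local bridges. A maximal such subpath and its local bridges yield a set with at most two neighbours outside $A$, contrary to Lemma~\ref{lem:nopiece}.
\end{proof}

The \emph{ladder} of an edge $uv$ of $H$ consists of $Q(u)$, $Q(v)$ and the bridges attached to both.

\begin{lemma}\label{lem:ladder}
If $uv$ lies in no triangle of $H^+$, then its ladder can be drawn in a rectangle with $Q(u)$ and $Q(v)$ as the bottom and top sides, both running from left to right.
\end{lemma}

\begin{proof}
Form a graph $S$ from $Q(u)$, $Q(v)$ and all bridges of $W$ attached to either. Identify the attachments belonging to the other neighbours of $u$ in $H^+$ to a vertex $z$, and those belonging to the other neighbours of $v$ to a vertex $z'$. Place six terminals on a rectangle: the four ends at the corners, $z$ on the bottom and $z'$ on the top.

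Consider any two disjoint paths from the left ends to the right ends in $S-z-z'$. We may concatenate the resulting linkage of $W$ with the original one, so by the choice of $H^+$ the following hold.
\begin{itemize}
\item The two paths do not exchange their right ends. Otherwise we would add to $H^+$ its image under the exchange of $u$ and $v$, and this image has a new edge.
\item No path internally disjoint from them joins $z$ to the upper one, or $z'$ to the lower one. As $S-z-z'$ is connected, no such path joins $z$ to $z'$ either.
\end{itemize}
Suppose $S$ has a \emph{cross} $F$, that is, two disjoint paths whose ends are alternating terminals. Choose the two paths above with as few edges outside $F$ as possible. As $F$ is a forest, no subpath of $F$ leaves one of them and next returns to the same one. By the first point, no two subpaths joining them have their ends in opposite orders. By the second point, the union of $F$ and the two paths can therefore be drawn in the rectangle, which is absurd.

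So $S$ has no cross. By the Two Paths Theorem \cite{RS9}, $S$ can be drawn in the rectangle after deleting some non-touching connected sets of non-terminals, each with at most three neighbours, and making each neighbourhood a clique. Let $P$ be such a set. By Lemma~\ref{lem:nopiece}, if $P$ avoids $Q(u)\cup Q(v)$ then it lies inside a bridge attached to $z$ or $z'$, and so avoids the ladder. Otherwise, its neighbours are two vertices of one path and one of $z,z'$. Then $P$ meets the ladder only in a subpath that has no attachments of bridges of the ladder. We restore these subpaths by subdividing edges. Every bridge of the ladder is drawn between the two paths, since it attaches to both.
\end{proof}

From now on we replace $W$ by $W^2$, so that all paths of the linkage have even length.

\begin{lemma}\label{lem:shape}
The graph $H$ has a cut vertex and is not a path. In the bordered case, $H^+$ contains a path $v_0v_1\dots v_d\,\omega$ in which $v_0$ has degree at least three, the inner vertices have degree two, and $\omega$ has degree one. At most $w+2$ vertices lie outside this path.
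\end{lemma}

\begin{proof}
For an ordinary strip, suppose $H$ is a path or a cycle of length at least four. Gluing ladders shows that every $W^n-A$ is planar, contrary to Lemma~\ref{lem:apexplanar}. Now apply Corollary~\ref{cor:twoconn}.

In the bordered case, Lemma~\ref{lem:ladder} and (B3) show that some vertex of $H$ has degree at least three in $H^+$. Let $v_0$ be one nearest to $\omega$, and let $v_0\dots v_d\,\omega$ be a shortest path. Three subpaths of $Q(v_0)$ and three neighbours of $v_0$ give a $K_{3,3}$ minor. So $d+3\ge q-w$ by (B2), and at most $w+2$ vertices lie outside the path. If $\omega$ had a second neighbour, then, as $H$ is connected, $v_0$ would be within distance $w+3<d$ of $\omega$.
\end{proof}

\subsection{A longest isthmus}

Let $v_0\dots v_m$ be an isthmus with $m+1=\iota$ vertices. Split the other vertices of $H$ into non-empty, non-touching sets $B$ and $B'$, attached only to $v_0$ and only to $v_m$ respectively. If possible, make these choices with $|B'|=1$, and call this the \emph{leg case}. Otherwise take $|B|\ge|B'|\ge2$. By maximality, $v_0$ has two neighbours $p_1,p_2\in B$. Outside the leg case, $v_m$ has two neighbours $p_1',p_2'\in B'$, and we put $v_{m+1}=p_1'$. In the leg case we put $d=m+1$ and $B'=\{v_d\}$. A bordered strip falls in the leg case, with the path of Lemma~\ref{lem:shape}. Write $Q_i=Q(v_i)$.

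The \emph{corridor} consists of the paths $Q_i$ and the bridges attached to them, where $1\le i\le d$ in the leg case and $1\le i\le m-1$ otherwise. The \emph{list} of a vertex is the set of colours not used on its neighbours in $A$.

\begin{lemma}\label{lem:count}
There are at least $|B|+|B'|+2$ free colours. Outside the leg case, the lists in the corridor have size at least $7$. In the leg case they have size at least $6$ if $d\ge2$. If $d\ge3$, they have size at least $7$ except on $Q_d$ and in the bridges attached to $\omega$.
\end{lemma}

\begin{proof}
We build clique minors from traces. We may create a pebble on a hole, or \emph{replace} a pebble by a new one, which makes their traces adjacent. Apices are joined to each other in further copies of $W$.

Start with $|B|+|B'|-1$ pebbles. They leave $\iota+1$ holes, so they can meet pairwise and visit every vertex. Move two of them to $p_1$ and $p_2$, leaving $v_0$ and $v_1$ empty. Create a pebble at $v_1$ and let it meet both. Replace the pebble at $p_1$, let the new pebble meet the one at $p_2$, and remove the latter. There are again $\iota+1$ holes, so the remaining pebbles can meet pairwise and visit every vertex. Hence $|A|+|B|+|B'|+1\le k-1$.

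Now let $x$ be a vertex of the corridor. If $s$ pairwise adjacent traces each contain a copy of $x$, then $x$ has at most $k-1-s$ neighbours in $A$. Outside the leg case, put pebbles on $p_1,p_2,p_1',p_2'$. Each in turn walks along the isthmus, meets the others, collects a copy of $x$ and returns. A fifth pebble on the isthmus does the same, and is replaced by a sixth, which does so too.

In the leg case with $d\ge2$, put pebbles on $p_1,p_2$, and let them meet and collect copies of $x$. Create three more pebbles in turn at $v_0$. The first collects a copy of $x$ and stops at $v_2$, the second stops at $v_1$, and the third stays at $v_0$. Remove the two old pebbles, and move the third and second new pebbles to $p_1$ and $p_2$. The first meets the third and is removed, and then the other two collect their copies. This gives $s=5$. Under the last hypothesis of the lemma, a sixth pebble can collect its copy at the outset and then wait at $v_d$. Each of the others meets it while collecting its own copy.
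\end{proof}

\begin{lemma}\label{lem:half}
Outside the leg case, consider a position with pebbles on $B$ and two further pebbles. It is solvable on $V(H)\setminus B'$ if $|B'|\ge3$, or if $|B|\le\iota+1$, or if $\iota\ge3$ and all of $B$ is within distance two of $v_0$. The same holds with the ends of the isthmus exchanged.
\end{lemma}

\begin{proof}
If $|B'|\ge3$ there are at least $\iota+1$ holes. Otherwise park the two further pebbles on $B'$, leaving $\iota$ holes in $H-B'$. An isthmus of $H-B'$ with $\iota$ vertices would lie in $B\cup\{v_0\}$ and be a longest isthmus of $H$. It would therefore have at least two vertices beyond its far end. This would give $|B|\ge\iota+2$, and a vertex of $B$ at distance at least $\iota$ from $v_0$. So $\iota(H-B')<\iota$. Also $H-B'$ has a leaf or is a triangle. By Lemma~\ref{lem:pebble}, the pebbles from $B$ can meet pairwise and visit all of $H-B'$. They meet the parked pebbles at $v_m$. Remove them, and apply Lemma~\ref{lem:pebble} to the last two.
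\end{proof}

\subsection{Walls and fronts}

Let $v$ be a cut vertex of $H$, and let $U$ be a union of some, but not all, components of $H-v$. The \emph{$U$-part} of a stretch consists of the paths $Q(u)$, $u\in U$, and the bridges attached to them. An \emph{$(a,b)$-wall} on $v$ colours $Q(v)$ alternately with $a$ and $b$, from just after the left cut up to and including the right cut.

To colour the $U$-part, contract the wall to one vertex, and apply the proof of Lemma~\ref{lem:extend} with spare colour $b$ to this vertex and the $U$-part. If the contracted vertex receives $a$, then its neighbours in the $U$-part avoid both $a$ and $b$. The state places pebbles only on $U\cup\{v\}$, so there are more holes. In addition, the other paths are unused along the whole stretch. They allow two refinements, each at the price of one pebble.
\begin{itemize}
\item To prescribe $a$, join the wall to the path of a neighbour $u\notin U$ of $v$, and put a \emph{wall pebble} of colour $a$ on $u$. If $\sigma(v)=a$, the pebble on $v$ serves instead.
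\item To prescribe a free colour $c\ne a,b$ on a vertex of the right cut in $U$, put a \emph{carrier} of colour $c$ on another vertex outside $U\cup\{v\}$. Its trace also runs along the stretch, and is merged with the target in the second game.
\end{itemize}
If we do not use the last conclusion of Lemma~\ref{lem:extend}, then solvability on $U\cup\{v\}$ suffices, since apices not seen from this set can be ignored. In each application we must check that the wall has no conflict with the left cut or with $A$.

We colour the corridor by Theorem~\ref{thm:lists}. By Lemma~\ref{lem:ladder}, consecutive ladders along a stretch can be drawn in a rectangle, with the walls and cuts on its boundary. So the vertices that lose colours from their lists lie on the outer face.

Let $x_i$ be the vertex of the left cut on $Q_i$. Suppose a later vertex of $Q_i$ in the corridor is adjacent to both $x_{i-1}$ and $x_{i+1}$, where $x_{d+1}$ means $\omega$. By planarity, replacing $x_i$ by this vertex again gives a separator. Repeat this as long as possible, and call the result a \emph{front}. The process stops because $x_0$ never moves. No corridor vertex ahead of the front has three neighbours in it. We may use a front in place of the first cut, since the games for $B$ and $B'$ are unaffected.

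\subsection{Ordinary strips}

Call a proper state \emph{good} if it colours the induced path $p_1v_0\dots v_{m+1}$ alternately with two free colours $b,b'$. It is then both $b$-loose and $b'$-loose, because the $\iota+2$ vertices of this path reduce to one pebble. By Lemma~\ref{lem:count}, good states exist for all free $b\ne b'$. So by Lemma~\ref{lem:join}, any two loose states can be joined across any sufficiently long stretch.

We show that \emph{every state leads to a loose state}, starting from a front when $\iota\ge3$ outside the leg case. The same then holds from right to left. It follows that the set between two distant cuts or fronts is reducible, a contradiction. Fix a state $\sigma$, and write $\sigma_i=\sigma(v_i)$.

\begin{claim}\label{cl:holes}
If $\iota\le2$ and some spare colour yields $\iota+1$ holes, then $\sigma$ leads to a good state.
\end{claim}

\begin{claimproof}
In the second game, put pebbles on $p_1,v_0,\dots,v_{m+1}$. Move the pebble on $v_0$ to $p_2$. Merge the pebble from $v_1$ with that on $p_1$, and if $\iota=2$, merge the pebble from $v_2$ with that on $p_2$. The two remaining pebbles leave at least $\iota+1$ holes, so they receive distinct free colours.
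\end{claimproof}

Call $\sigma$ \emph{tied} if $\sigma_0$ or $\sigma_1$ occurs twice on $N_H[v_0]$, or if a vertex of $N_H[v_0]\setminus\{v_1\}$ sees an apex of colour $\sigma_0$.

\begin{claim}\label{cl:tied}
If $\iota\le2$, then every tied state leads to a good state.
\end{claim}

\begin{claimproof}
Choose a neighbour $p\in B$ of $v_0$ as follows. If the tie comes from an apex seen by a vertex of $B$, let $p$ be that vertex. Otherwise let $p$ be one not involved in the tie. Take $b=\sigma(p)$. If $b$ is the colour of the tie, we get three holes. Otherwise one pebble of the tie can be discarded, after moving the pebble on $v_0$ to $p$ if necessary. This gives two holes. For $\iota=2$ we need a third. It is available if $b$ occurs again on the cut or on $A$. If not, we omit $v_2$, which is at distance three from $p$. Now apply Claim~\ref{cl:holes}.
\end{claimproof}

\begin{claim}\label{cl:leaf}
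In the leg case with $d=1$, the state $\sigma$ leads to a good state.
\end{claim}

\begin{claimproof}
If $\sigma_0$ or $\sigma_1$ occurs again on the cut or on $A$, it yields two holes as the spare colour. Otherwise take $b=\sigma_0$, leave out the pebble on $v_1$, and proceed as in Claim~\ref{cl:holes}. The vertices $x_0$ and $x_1$ have at most one common neighbour in the stretch, by Lemmas~\ref{lem:nopiece} and~\ref{lem:ladder}. By Lemma~\ref{lem:count}, at least two colours other than $b$ are absent from $B$ and $A$, and $\sigma_1$ is one of them. Permuting these, we may assume that the common neighbour does not have colour $\sigma_1$. Now recolour with $b$ the neighbours of $x_1$ that have colour $\sigma_1$.
\end{claimproof}

\begin{claim}\label{cl:leg}
In the leg case with $d\ge2$, the state $\sigma$ leads to a loose state.
\end{claim}

\begin{claimproof}
Let $S$ be the set of colours on the neighbours of $v_0$ in $B$ and on the apices seen by $v_0$. If $d=2$, we may assume by Claim~\ref{cl:tied} that $\sigma_0\notin S$. We colour the $B$-part with an $(a,b)$-wall on $v_0$, where $b\notin S$ and $a$ is not prescribed. The vertices $v_1,\dots,v_d$ are holes, and we need one more. Say that $x_1$ \emph{overhangs} if it has a neighbour on $Q_0$ after $x_0$.

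\smallskip
\noindent\textbf{Case 1:} $x_1$ overhangs, $\sigma_1\notin S$, and either $\sigma_0\in S$ or $\sigma_1$ occurs on $B\cup\{v_0\}\cup A$.

Take $b=\sigma_1$. Either alternative gives the extra hole. Start the wall only at the last neighbour $s$ of $x_1$ on $Q_0$, and give $s$ the colour $a$. The edge $x_1s$ cuts off an initial piece of the first ladder, which we colour together with the $B$-part. The rest of the corridor has no neighbour on $Q_0$ before $s$.

\smallskip
\noindent\textbf{Case 2:} otherwise.

If $\sigma_0\in S$, discard the pebble on $v_0$, and let $b$ be a free colour absent from $N_H[v_0]$. If $\sigma_0\notin S$, take $b=\sigma_0$. In both cases $v_0$ is a hole. Start the wall with $a$. If $x_1$ does not overhang, there is no conflict. If it does, then $\sigma_1\ne b$, and we must arrange that $a\ne\sigma_1$. If $\sigma_1\in S$, move an uncoloured wall pebble to $v_0$, where it meets a pebble or sees an apex of colour $\sigma_1$, and then remove it. Otherwise $\sigma_1$ does not occur on $B\cup\{v_0\}\cup A$, and we permute absent colours as in Claim~\ref{cl:leaf}.

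\smallskip
In the second game, put pebbles on $p_1$, $p_2$ and $v_0$. Remove the last once it has met the other two. Then $p_1$ and $p_2$ receive distinct free colours $c,c'\notin\{a,b\}$. Colour $v_1,\dots,v_d$ on the right cut by $c,c',c,\dots$.

It remains to colour the corridor. If $d=2$, then $x_0$ either has colour $b$ or has been cut off. By Lemma~\ref{lem:count}, for every $d\ge2$, all vertices keep three colours, except that the first and last uncoloured vertices of $Q_1$ may keep only two. Theorem~\ref{thm:lists} completes the colouring. The new state is $c$-loose: move the pebble on $v_0$ to $p_1$, and discard the pebbles on $v_2,v_4,\dots$ one by one at $v_0$.
\end{claimproof}

\begin{claim}\label{cl:short}
Outside the leg case, if $\iota\le2$, then $\sigma$ leads to a loose state.
\end{claim}

\begin{claimproof}
By Claim~\ref{cl:tied}, we may assume that $\sigma$ is not tied, and it suffices to reach a tied state. Let $e$ be a free colour absent from $N_H[v_0]$. A wall on $v_0$ with colours $\sigma_0$ and $e$, starting with $e$, causes no conflict. Put $U=V(H)\setminus(B\cup\{v_0\})$, so that $|U|\ge\iota+1$.

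Suppose $|B|\ge\iota+2$, and take $(a,b)=(\sigma_0,e)$. The game for the $B$-part has $|U|$ holes. So we can colour this part so that $p_1$ receives a free colour $c\ne a,b$ on the right cut. The game for the $U$-part with a carrier has $|B|-1$ holes, so we can give $c$ to $v_1$. The new state is tied. If $|B|=\iota+1$, we do the same in the opposite order. The $U$-part has $|B|$ holes, and Lemma~\ref{lem:half} applies to the $B$-part with a carrier.

There remains the case $\iota=|B|=|B'|=2$. Take $(a,b)=(e,\sigma_0)$ and use a wall pebble. The game for the $B$-part has three holes, and we obtain $c$ on $p_1$ as above. If $b$ is not free, then a vertex of $U$ sees an apex of colour $b$, since $\sigma$ is not tied. After (D3), Lemma~\ref{lem:half} applies to the $U$-part with a carrier, and we give $c$ to $v_1$. If $b$ is free, Lemma~\ref{lem:half} applies to the $U$-part without a carrier. The wall ends with $b$, since $Q_0$ has even length. Recolour $v_2$ on the right cut with $b$. The new state is tied with respect to the reversed isthmus.
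\end{claimproof}

\begin{claim}\label{cl:long}
Outside the leg case, if $\iota\ge3$, then every state on a front leads to a loose state.
\end{claim}

\begin{claimproof}
We use two stretches. By Lemma~\ref{lem:count}, there are free colours $a,b$ absent from $N_H[v_0]$ and free colours $a',b'$ absent from $N_H[v_m]$. Name them so that $b\ne b'$. In the first stretch, build an $(a,b)$-wall on $v_0$ ending with $b$, and an $(a',b')$-wall on $v_m$ ending with $b'$.

The game for the $B$-part has pebbles on $B$ and $v_0$, and a wall pebble. Lemma~\ref{lem:half} applies unless some $z\in B$ is at distance at least three from $v_0$. In that case we have at least $\iota$ holes outside $B$, and we gain another. Indeed, either a vertex of $B$ has colour $b$, or we may omit $z$; the vertices recoloured for $z$ are not adjacent to the wall. The $B'$-part is symmetric.

Now colour the corridor, including its part of the right cut. There we forbid $a,b$ at $v_1$ and $a',b'$ at $v_{m-1}$. A vertex that is adjacent to at most one wall loses at most four colours, which settles $m\ge3$. If $m=2$, let $s$ be the first uncoloured vertex of $Q_1$ adjacent to both walls, if there is one. It loses at most six colours. By planarity, no later vertex of $Q_1$ is adjacent to the front. So every other vertex keeps three colours, and Theorem~\ref{thm:lists} applies.

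For the second stretch keep $b$ and $b'$, and choose $a$ and $a'$ afresh for the new state. There are at least two choices for $a'$, so we may take $a'\ne b$. The walls again end with $b$ and $b'$. Let $c$ be a free colour outside $\{a,b,a',b'\}$. Now $v_0$ and $v_m$ are holes in their games, so there is room for carriers, and we give $c$ to both $p_1$ and $p_1'$. Colour $v_1,\dots,v_{m-1}$ on the right cut by $c,b,c,\dots$. Every corridor vertex keeps three colours, except that for $m=2$ two vertices of $Q_1$ may keep only two. So the colouring extends.

The new state uses at most $|B|+|B'|+1$ colours. Take an absent free colour as the spare colour, and omit $p_2$ and $p_2'$. Move the pebbles on $v_0$ and $v_m$ to these two holes. Then discard the pebbles from $v_1,\dots,v_{m-1},p_1'$ one by one at $v_0$. This leaves $m+2=\iota+1$ holes.
\end{claimproof}

Hence there is no ordinary strip.

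\subsection{Bordered strips}

Fix an odd $j\in\{w+5,w+6\}$. Then $j\ge|B|+3$ and $d\ge j+3$. Let $H_j=H-\{v_{j+1},\dots,v_d\}$, so that $\iota(H_j)=j$. The \emph{outer part} consists of $Q_{j+1},\dots,Q_d$ and the bridges attached to them. The rest, without $A$ and $\omega$, is the \emph{inner part}. Take two distant fronts facing each other, with arbitrary colours. We first colour the inner part between them so that every outer vertex sees at most four colours on $Q_j$, and at most two near the fronts.

\smallskip
\noindent\textbf{Leaving a front.} Colour the $B$-part and the wall on $v_0$ as in Claim~\ref{cl:leg}, obtaining $c$ and $c'$. There are at least five free colours. Begin a wall on $v_j$ with two of them that are absent from $x_{j-1},x_j,x_{j+1}$. Change its colours one at a time, at places far apart, so that it finally avoids $c'$ and ends with $c$. Colour $v_1,\dots,v_j$ on the right cut by $c,c',\dots,c$. The vertices between the two walls keep three colours, so Theorem~\ref{thm:lists} colours them. We reach a $c$-loose state of $H_j$ in which $v_{j-1}$ does not have colour $c$. Call such a state \emph{$c$-ready}. Do the same from the other front.

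For any free $b\ne b'$, there is a proper state that is both $b$-ready and $b'$-ready. To see this, take a third free colour $e$, colour $p_1v_0\dots v_j$ by $b,e,b,\dots$, give $p_2$ the colour $b'$, and give the rest of $B$ further distinct free colours. So it suffices to join two $b$-ready states.

\smallskip
\noindent\textbf{Joining ready states.} There is a vertex $s$ of $Q_j$ such that no inner vertex outside $Q_j$ has neighbours on $Q_j$ both before and after $s$. Indeed, by planarity we may take an end of a maximal subpath of $Q_j$ spanned by the neighbours of one such vertex. Call a vertex of $Q_j$ odd or even according to its distance from the left cut. For several copies of $s$ far apart, call the even one of $s$ and its successor \emph{special}. Let $I$ be the set of the other even vertices of $Q_j$ in the interior of the stretch. No inner vertex has neighbours in $I$ on both sides of a special vertex.

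Contract all non-special interior vertices of $Q_j$ to one vertex, using $Q_{j+1}$ to connect them. Apply the proof of Lemma~\ref{lem:join} to the inner part, playing in $H_j$. This colours the inner part minus $I$, and all odd vertices have the same colour in $\psi$. Let the zones change at the special vertices, so that each vertex of $I$ has all its inner neighbours in its own zone. Give the vertices of $I$ in zone $i$ the unused colour $\pi_i(b)$. There is no conflict with the end cuts, because the states are $b$-ready.

Where two zones meet, $Q_j$ carries at most three colours besides that of the special vertex. At a cut where two of our stretches meet, it carries at most four colours. This completes the inner part.

\smallskip
\noindent\textbf{The outer part.} By (B2), the last ladder together with $\omega$ and its bridges is planar. Close a long portion of $Q_d$ to a cycle through $Q_{d-1}$. Then $\omega$ and its bridges lie on one side of this cycle, so we can draw them above $Q_d$. Thus the outer part is planar, and all vertices that lose colours lie on its outer face.

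By Lemma~\ref{lem:count} and the definition of a front, every vertex keeps three colours unless it is adjacent to both $\omega$ and the vertex $x_d$ of a front. At each front, let $s'$ be the furthest such vertex, if there is one. It keeps two colours, and the path $x_ds'\omega$ cuts off all the others. Colour everything except the two pieces so cut off, using two lists of size two in Theorem~\ref{thm:lists}. Then colour each piece, with the edge $x_ds'$ precoloured.

So the set between the fronts is reducible. This contradiction and Lemma~\ref{lem:periodic} prove Theorem~\ref{thm:nostrips}.\qed

\section{Reducible sets in all tame graphs}\label{sec:main}

\begin{lemma}\label{lem:tree}
Let $(G,X)$ be irreducible and $S\subseteq V(G)$. Suppose $G$ has a tree decomposition of adhesion at most $p$, over a tree of maximum degree three, with at most $p$ vertices of $S$ in each bag. Then $|S|=O(|X|)$. In particular, $v(G)=O(|X|)$ if $G$ has bounded treewidth.
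\end{lemma}

\begin{proof}
Assign each vertex of $S\cup X$ to a node whose bag contains it. Deleting the nodes assigned a vertex of $X$ leaves $O(|X|)$ subtrees. Suppose one of them is assigned many vertices of $S$. It then has a path with many nodes at which, or in whose side branch, a vertex of $S$ is assigned. This path gives a long chain, contrary to Theorem~\ref{thm:nostrips}.
\end{proof}

A \emph{near-embedding} of $G$ is an expression $G-A=G_0\cup G_1\cup\dots\cup G_s$, where $G_0$ is drawn in a surface and $G_1,\dots,G_s$ are disjoint \emph{vortices}. A vortex meets $G_0$ in vertices $u_1,\dots,u_n$, which lie in this order on the boundary of its own disc, and the interior of this disc avoids the drawing. It has a path decomposition $(Y_1,\dots,Y_n)$ with $u_i\in Y_i$. Its \emph{adhesion} is the largest size of a set $Y_{i-1}\cap Y_i$.

\subsection{One vortex in the plane}

\begin{lemma}\label{lem:disc}
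Let $(G,X)$ be irreducible. Suppose $G$ has a near-embedding in the sphere with $|A|\le a$ and one vortex, of adhesion at most $w$. Then $v(G_0)=O(|X|)$.
\end{lemma}

\begin{proof}
Suppose not. Let $C$ be given by Lemma~\ref{lem:wild} for $a+k$, and call an $(a+k)$-wild $C$-pocket simply \emph{wild}. Put $D=15w+C+100$. Given $N$, we choose $h$ large, then $M$ large, and then an example in which $v(G_0)/|X|$ is large. We will construct a chain of length $N$ with a border, whose order does not depend on $N$.

We may assume $A\subseteq X$. By Lemma~\ref{lem:apexplanar}, we may also assume that $n\ge3$ and that every component of $G_0$ meets the vortex. Draw an auxiliary cycle $\Gamma=u_1\dots u_n$ bounding a disc that contains $G_0$. Add a vertex in each face inside $\Gamma$, joined to all its corners, to obtain a triangulation $T$. The \emph{depth} of a vertex is its distance from $\Gamma$ in $T$. Give each vertex of positive depth a parent of smaller depth. Each vertex then has a \emph{descending path}, ending at its \emph{root} on $\Gamma$. For each $x\in X\setminus A$, \emph{mark} one vertex of $\Gamma$: the root of $x$ if $x\in V(G_0)$, and otherwise some $u_i$ with $x\in Y_i$.

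Each component formed by the vertices of depth greater than $h$ is enclosed by a cycle $Z$ of its neighbours, all of depth $h$. Let $r_1,\dots,r_\rho$ be the roots of the vertices of $Z$, in cyclic order. The descending paths from $Z$ divide the annulus between $Z$ and $\Gamma$ into regions, one for each edge of $Z$. Exactly $\rho$ of these regions, the \emph{gaps}, have an edge of $\Gamma$ on their boundary. A gap is bounded by a closed interval $[r_i,r_{i+1}]$ of $\Gamma$ and a walk with at most $2h+2$ vertices. What remains of the disc is the \emph{territory} of $Z$.

Let $x_Z$ be the number of vertices of $X$ in the interior of the territory, and let $s_Z$ be the number of gaps whose interval has a marked vertex. By Lemma~\ref{lem:apexplanar}, the number of vertices of $G_0$ in the territory is
\begin{equation}\label{eq:territory}
O(h\rho+x_Z),
\end{equation}
where the constant does not depend on $h$.

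\begin{claim}\label{cl:rich}
Some $Z$ has $\rho\ge M(1+x_Z+s_Z)$.
\end{claim}

\begin{claimproof}
Suppose not. In this proof, constants may depend on $h$ and $M$. Descending paths do not cross. So, given two territories, either one contains the other, or each lies in the closure of a gap of the other. Consider the maximal territories. We have $\sum x_Z\le|X|$. Their sets of roots span non-crossing polygons in a disc, which are arranged in a tree. Replace each mark by two points of $\Gamma$, just before and just after it, and consider the subtree spanned by these points. Counting its leaves gives $\sum\max\{s_Z-2,0\}\le2|X|$.

By \eqref{eq:territory}, the territories with $x_Z+s_Z\ge5$ therefore contain $O(|X|)$ vertices of $G_0$ in total. Add these to $X$, and delete the edges drawn in these territories. The other territories have bounded size. Now every vertex of $G_0$ can be reached from $\Gamma$ through boundedly many faces, so $G_0\cup\Gamma$ has bounded treewidth. In a tree decomposition of it, add $Y_{i-1}\cap Y_i$ and $Y_i\cap Y_{i+1}$ to every bag containing $u_i$, and attach each $Y_i$ as a leaf. Lemma~\ref{lem:tree} with $S=V(G_0)$ gives $v(G_0)=O(|X|)$, a contradiction.
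\end{claimproof}

Fix this $Z$. The \emph{part} of a gap consists of the vertices of $G_0$ in its closure and the bags $Y_i$ along its interval. It is separated from the rest of $G-A$ by a boundary of $O(h)$ vertices. Take a maximal family of disjoint wild pockets avoiding $X$. Each contains a vertex of the vortex, so we can assign it to a gap whose part it meets. Call a gap \emph{wild} if a pocket is assigned to it.

\begin{claim}\label{cl:wildgaps}
There is $c_1$, independent of $N$, $h$ and $M$, such that $|Z|\le c_1h\rho$ and at least $\rho/(c_1h)$ gaps are wild.
\end{claim}

\begin{claimproof}
The first bound follows from \eqref{eq:territory}, since at least half the vertices of $Z$ belong to $G_0$. Suppose there are $g$ wild gaps. Delete the parts of the wild gaps and of the gaps with a marked vertex, except for their boundaries. Add to $X$ these boundaries and the pockets of the family that meet them. By maximality, no wild pocket avoids the new $X$. The $\rho$ roots remain, so Lemma~\ref{lem:wild} gives $\rho=O(1+x_Z+h(s_Z+g))$. Since $M$ is large compared with $h$, the claim follows.
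\end{claimproof}

For each root choose a descending path from $Z$ to it, called a \emph{ray}. The rays are disjoint. They divide the annulus into $\rho$ \emph{sectors}, each containing one gap. A vertex of a sector has its root in the interval of that gap. Group consecutive sectors into runs with $31N$ wild gaps each. By Claims~\ref{cl:rich} and~\ref{cl:wildgaps}, some run has no marked vertex and contains only $O(h^2N)$ vertices of $Z$. In this run select $N+1$ rays, with $31$ wild gaps between consecutive ones. The vertex of depth $D$ on a selected ray is its \emph{tip}.

Put $\theta=3/4$, and give each vertex of depth $i$ the weight $\theta^i$. We choose $h$ so large that the vertices of $Z$ in the run have total weight at most $\theta^D/16$. Join each two consecutive tips by a path of $T$ of minimum weight within the closed sectors between their rays. Call these paths \emph{arcs}.

\begin{claim}\label{cl:arcs}
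The inner vertices of an arc have depth greater than $D$. Every vertex between the arcs and $\Gamma$ has at most three neighbours on the arcs.
\end{claim}

\begin{claimproof}
Going up one ray, along $Z$ and down the other ray shows that an arc has weight at most $(8+\frac1{16})\theta^D$. It meets at least $30$ disjoint rays, so it has at least $30$ vertices. The vertex $i$ steps from either end has depth at most $D+i$. So the first and last $15$ vertices have total weight at least $8(1-\theta^{15})\theta^D>(8-\frac18)\theta^D$. An inner vertex of depth at most $D$ would add at least $\theta^D/4$ to this estimate, which is impossible.

It follows that a vertex on a selected ray, below the tip, has no neighbour on the arcs except possibly that tip. Any other vertex $x$ below the arcs has neighbours on only one arc. Suppose two of these are at least three steps apart along the arc, and let $x$ have depth $i$. At least two of the vertices between them have depth at most $i+2$. Since $2\theta^{i+2}>\theta^i$, passing through $x$ gives a lighter path, a contradiction.
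\end{claimproof}

Take the subgraph of $G$ formed by $A$, the vertices of $G_0$ strictly below the arcs between the first and last selected rays, and the bags along this interval of $\Gamma$. Add a vertex $\omega$ adjacent to every vertex $x$ that has a neighbour in $G$ on the arcs, and let $\lambda(x)\le3$ be the number of these neighbours. A selected ray with root $u_i$ gives a separator. It consists of the vertices of $G_0$ on the ray below the tip, together with $Y_{i-1}\cap Y_i$, $A$ and $\omega$. These separators form a chain of length $N$ and order $D+w+a+1$. A reducible set inside it, in the bordered sense, would be reducible in $G$ and would avoid $X$.

As $N$ is arbitrary, we can apply the proof of Lemma~\ref{lem:periodic}. We may assume that each segment it cuts out contains as many steps of our chain as we like. We check the remaining conditions for a bordered strip.

(B1) For $2\le i\le D-2$, some path of $T$ of constant depth $i$ runs along the chain below the arcs. Replacing face vertices by face boundaries gives a path of $G_0$ with depths between $i-1$ and $i+1$. So every separator contains at least $D/3-2\ge5w+30$ vertices of positive depth. Distant separators share none of these, so they do not become apices.

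(B2) The part in $G_0$, together with $\omega$, is planar. So a connected non-planar subgraph $J$ that contains $\omega$ and avoids $A$ has a path from $\omega$ through $G_0$ to some $u_i$. This path, $Y_{i-1}\cap Y_i$ and $A$ separate the two ends of the chain. Disjoint paths across a segment that avoid $J$ extend along the linkage chosen in Lemma~\ref{lem:periodic}. So there are at most $w$ of them.

(B3) A segment meets many disjoint wild pockets, and one of them avoids its two separators. As $D>C$, this pocket and its neighbours lie in the segment. The component containing it is adjacent to at most $k-2$ apices, and so is non-planar.

We have found a bordered strip, contrary to Theorem~\ref{thm:nostrips}.
\end{proof}

\subsection{Surfaces and tree decompositions}

\begin{lemma}\label{lem:surface}
Let $(G,X)$ be irreducible. Suppose $G$ has a near-embedding in a surface of Euler genus $g$, with $|A|\le a$ and with $s$ vortices of adhesion at most $w$. Then $v(G_0)=O(|X|)$.
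\end{lemma}

\begin{proof}
We use lexicographic induction on $(g,s)$, for all $a$ and $w$. We consider curves that meet $G_0$ only in vertices, and the \emph{length} of a curve is the number of these vertices. Let $r$ be large in terms of $k,a,s,w$.

Suppose a curve of length at most $r$ joins two vortex discs. Move its vertices to $A$, together with a set $Y_{i-1}\cap Y_i$ at each end. The two vortices then combine into one, and we apply induction. Next suppose a non-contractible simple closed curve has length at most $r$. We may assume that it passes through a vortex disc at most once. Move its vertices to $A$, together with the sets $Y_{i-1}\cap Y_i$ where it enters and leaves that disc. Cutting along it gives one or two near-embeddings of smaller genus, and we again apply induction.

Otherwise, measure distance from the vortex discs by curves. Choose $\ell$ with $2\le\ell\le r/5$ such that at most $10v(G_0)/r$ vertices are at distance exactly $\ell$, and add these vertices to $X$. The vertices within distance $\ell$ of a vortex lie in a disc together with the vortex disc, so Lemma~\ref{lem:disc} applies to them. In the rest of $G-A$, every subgraph with at most $r$ vertices is planar, so Lemma~\ref{lem:wild} applies there. Hence $v(G_0)=O(|X|+v(G_0)/r)$, with a constant independent of $r$. This proves the lemma.
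\end{proof}

We use the structure theorem of Robertson and Seymour \cite{RS16} in the following form.

\begin{thm}[\cite{DKMW}]\label{thm:structure}
There is $w=w(k)$ such that every graph with no $K_k$ minor has a rooted tree decomposition with the following properties. Each bag induces a graph with a near-embedding in which $|A|$, the Euler genus, the number of vortices and the sizes of the vortex bags are at most $w$. Its intersection with the bag of a child consists of a subset of $A$ and either a subset of a vortex bag or at most three further vertices.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take this tree decomposition, and assign each vertex of $X$ to a node whose bag contains it. For a node $\tau$, let $m_\tau$ be one plus the number of vertices assigned to $\tau$, plus the number of branches at $\tau$ to which some vertex is assigned.

We claim that the bag of $\tau$ has size $O(m_\tau)$. Delete the branches just counted and the branch of the parent, and add their adhesion sets and the apex set to $X$. This leaves $O(m_\tau)$ vertices in $X$. By Lemma~\ref{lem:pieces}, only $O(m_\tau)$ of the remaining branches have a vertex outside the bag and attach at three or fewer vertices outside $A$. Delete these in the same way. Absorb each other branch into a vortex bag, which does not change the adhesion of the vortex. Lemma~\ref{lem:surface} now gives $v(G_0)=O(m_\tau)$. The claim follows, since the original vortex bags have bounded size.

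Call $\tau$ \emph{special} if a vertex is assigned to it or $m_\tau\ge4$. The sum of $m_\tau$ over the special nodes is $O(|X|)$, and all other bags have bounded size. Delete the special nodes from the tree. Each remaining subtree has at most two special neighbours, and $O(|X|)$ subtrees have two. Ignoring subtrees that contain no new vertex, group the others by their special neighbour and adhesion set. By the previous paragraph there are $O(|X|)$ groups. Each group, and each subtree with two special neighbours, spans a graph of bounded treewidth. This graph meets $X$ and the rest of $G$ in boundedly many vertices, so it has bounded size by Lemma~\ref{lem:tree}. Hence $v(G)=O(|X|)$.
\end{proof}

\section{Colouring locally minor-free graphs}\label{sec:local}

We use the ball-growing argument of \cite{MPT}. Let $k=\chi(\mathcal F)+1$, so that every graph in $\mathcal F$ is tame, and let $c\ge2$ be as in Theorem~\ref{thm:main}.

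\begin{proof}[Proof of Theorems~\ref{thm:hadwiger} and~\ref{thm:local}]
Let $r$ be the least integer with $(c/(c-1))^r>v(G)$, and suppose the balls of radius $r$ in $G$ lie in $\mathcal F$. If $G$ is not $k$-colourable, let $G'$ be a minimal induced subgraph that is not. It has no reducible set, and its balls of radius $r$ also lie in $\mathcal F$.

Fix a vertex of $G'$. Let $B_i$ be the ball of radius $i$ around it, and let $S_i$ be the set of vertices at distance exactly $i$. For $1\le i\le r$ the pair $(B_i,S_i)$ is irreducible. So $v(B_i)\le c|S_i|=c\,(v(B_i)-v(B_{i-1}))$. Hence $v(B_r)\ge(c/(c-1))^r>v(G)$, a contradiction. This proves Theorem~\ref{thm:local}. Theorem~\ref{thm:hadwiger} is the case of $K_t$-minor-free graphs, and $\chi_6=5$ by \cite{RST}.
\end{proof}

\section{The local algorithm}\label{sec:alg}

The algorithm follows Postle \cite{Pos}. We keep $k$ and $c$ as above.

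\begin{lemma}\label{lem:many}
There is $C$ such that in every tame graph $G$ at least $v(G)/(2C)$ vertices lie in reducible $C$-pockets.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pockets} with $\varepsilon=1/(4c)$. By Theorem~\ref{thm:main}, a pocket $P$ with no reducible subset has $|P|\le c|N(P)|$. So such pockets cover at most $v(G)/4$ vertices, and at least $v(G)/(2C)$ pockets have a reducible subset. A component of such a subset is a reducible $C$-pocket.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
In each phase, every vertex that lies in a reducible $C$-pocket of the current graph selects one, and all these vertices are removed. A phase takes $O(1)$ rounds. By Lemma~\ref{lem:many}, the graph is empty after $O(\log v(G))$ phases.

Each selected pocket touches boundedly many others from its phase. So in $O(\log^*v(G))$ rounds \cite{Lin}, for all phases in parallel, we can divide the pockets of each phase into $O(1)$ classes of non-touching pockets. Now process the phases in reverse order, one class at a time. Each pocket erases any colours it already has, and colours itself compatibly with its coloured neighbours. This is possible because it is reducible in the graph of its phase. The total number of rounds is $O(\log v(G))$.
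\end{proof}

\section{Lower bounds}\label{sec:lower}

Known constructions show that our theorems are tight.

For $t\ge3$, join many copies of $K_t$ minus an edge in series, identifying ends of the missing edges, and add an edge between the two extreme vertices. As observed in \cite{MPT}, the resulting graph is not $(t-1)$-colourable, although its balls of radius $\Omega(v(G))$ have no $K_t$ minor. So the extra colour is needed whenever $\chi_t=t-1$. In particular, the local problem for $K_6$ requires exactly six colours.

Now suppose $\mathcal F$ contains all forests. For every $k$ there are arbitrarily large graphs $G$ with chromatic number greater than $k$ and girth $\Omega(\log v(G))$ \cite{Erd}. So the radius in Theorem~\ref{thm:local} cannot be $o(\log v(G))$, for any fixed number of colours. Similarly, colouring unrooted trees with a fixed number of colours takes $\Omega(\log v(G))$ rounds \cite{Lin}, so the running time in Theorem~\ref{thm:alg} is optimal.

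\end{document}
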